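\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{propC}{Proposition C}
\numberwithin{equation}{section}

\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\FQuad}{FQuad}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}

\title[Cluster braid groups by cutting]{Marked surfaces with vortices:\\ cluster braid groups by cutting along one arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
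Let $S$ be a marked surface with vortices. Qiu and Zhou identified its cluster braid group with its braid twist group and with the fundamental group of its moduli space of framed GMN differentials.

We give a short proof by induction, cutting along one arc at a time. The argument also yields their finite presentation, and it does not assume the vortex-free case. One vortex-free surface has to be excluded, and we show that the theorem fails for it.
\end{abstract}

\maketitle
\tableofcontents
\setlength\parindent{0pt}
\setlength{\parskip}{5pt}

\section{Introduction}

\subsection{Motivations}\

\textbf{Fundamental groups of moduli spaces.}
Bridgeland and Smith \cite{BS} attach to a marked surface a moduli space of quadratic differentials with simple zeros, in which a zero may collide with the double pole at a puncture. Following the zeros along a loop produces a surface braid, and one asks whether this braid determines the loop. King and Qiu \cite{KQ} treated surfaces without punctures. Qiu and Zhou \cite{QZ2} treated punctures by regarding them as \emph{vortices}, around which a double turn is trivial.

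\textbf{Cluster braid groups.}
Both proofs pass through the cluster braid group, and both need a presentation of the braid twist group whose relations can be checked on flips. In \cite{QZ2} this presentation is derived from the vortex-free one of \cite{QZ1} by long commutator calculations, and is then rewritten for a special triangulation. We show that no global presentation is needed.

\subsection{The $\ZZ_2$-symmetry as a doubling}\

Cut $S$ along an arc from the boundary to a vortex, and call the result $\Sigma$. The braid twist group of $S$ consists of two amalgamated copies of that of $\Sigma$, subject to one commutation relation. On the cluster side, the first copy exists by induction, the second is its image under the change of tagging, and the relation comes from a square of flips. This is the whole vortex step. Handles and boundary components are treated similarly, with a cyclic shift of the decorations in place of the involution.

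\subsection{Context and results}\

Our surfaces have genus $g$, $b\ge1$ boundary components, $p\ge0$ vortices and $\aleph$ decorations. Call a marked surface \emph{exceptional} if it is a torus with one boundary component, one marked point and no vortex.

Section~\ref{sec:pre} fixes notation and Section~\ref{sec:glue} describes the effect of a cut on braid groups. Sections~\ref{sec:cluster} and~\ref{sec:quad} construct the maps in the main theorem, which is proved in Section~\ref{sec:main}.

\begin{thmA}
Let $S$ be a non-exceptional marked surface with vortices, with $\aleph\ge2$. There are natural isomorphisms
\[
\CT(S)\xrightarrow{\ \sim\ }\pi_1\FQuad^\times(S)\xrightarrow{\ \sim\ }\BT(S)=\ker\AJ ,
\]
sending local twists to the inverse braid twists along the dual arcs. The components of the moduli space $\FQuad(S_\triangle)$, framed by the decorated surface, are simply connected and are indexed by $H_1(S)\oplus\ZZ_2^p$.
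\end{thmA}

The condition $\aleph\ge2$ removes only the triangle and the monogon with one vortex, for which \cite{FST} defines no cluster structure. The presentation of \cite[Thm.~B]{QZ2} is a by-product. Its generators are described in Section~\ref{sec:pres}.

\begin{thmB}
Put $k=2g+b+p-1$. If $\aleph\ge5$, or $\aleph=4$ and $k\le2$, then $\BT(S)$ has generators $\sigma_1,\dots,\sigma_{\aleph-1},\tau_1,\dots,\tau_k$. With $x=\sigma_2^{\sigma_1}$, $y=\sigma_2^{\sigma_3}$ and $\tau_0=\sigma_1$, its defining relations are Artin's relations among the $\sigma_i$ and, for $1\le r\le k$,
\begin{gather*}
\Co(\tau_r,\sigma_i)\ \ (i>2),\qquad \Br(\tau_r,x),\qquad \Br(\tau_r,y),\\
\Co(\tau_r^{\,y^{e(s)}},\tau_s^{\,x})\ \ (1\le s<r),\qquad \Co(\tau_r,\tau_{r-1})\ \ (r\ge 2g+b).
\end{gather*}
Here $e(s)=-1$ if $s$ is odd and less than $2g$, and $e(s)=1$ otherwise.
\end{thmB}

Theorem A covers every surface that has a vortex. Its one exclusion is not made in \cite{QZ2}, but Appendix~\ref{app} shows that it is necessary. It is therefore necessary in the vortex-free theorem of \cite{KQ} as well.

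\begin{propC}
For the exceptional surface, neither $\pi_1\FQuad^\times(S)\to\BT(S)$ nor $\CT(S)\to\BT(S)$ is injective.
\end{propC}

\subsection{Comparison with other works}\

\textbf{Inputs.}
We quote the standard presentation of surface braid groups \cite{Bel,BG}, the basic properties of local twists \cite{FST,KQ}, and the chamber structure of \cite{BS}. We do not use the presentation of \cite{QZ1}, the main theorem of \cite{KQ}, or any result of \cite{QZ2}.

\textbf{Sources of the ideas.}
Placing the fundamental group between the two braid groups is the strategy of \cite{KQ}. The description of $\BT$ as a kernel appears in \cite{Q}, which studies the same moduli spaces through flip groupoids and stability conditions. Our vortex step extends Allcock's passage from type $B$ to type $D$ \cite{All}. Our band step extends the description of the annular braid group by a rotation of the affine Dynkin diagram \cite{KP}. HNN decompositions of braid groups under gluing occur in \cite{AP}, and a related gluing of flat surfaces occurs in \cite{T}. The appendix fixes an elliptic curve and localises at its origin, as is done in \cite{CHQY} for a different purpose.

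\section{Preliminaries}\label{sec:pre}

\subsection*{Convention}
We write $v^w=w^{-1}vw$. The relation $\Co(v,w)$ is $vw=wv$, and $\Br(v,w)$ is $vwv=wvw$. For a subgroup $C$, the symbol $\Co(v,C)$ means that $v$ commutes with all of $C$. A closed arc and its braid twist have the same name.

\subsection{Decorated surfaces with vortices}\

Let $S$ be a compact connected oriented surface with nonempty boundary. Fix $p$ vortices and $\aleph$ decorations in its interior. Take the fundamental group of the space of $\aleph$-point configurations in the interior of $S$ avoiding the vortices. Impose $a^2=1$ whenever $a$ carries one decoration along a simple path to a vortex, once around it, and back. The quotient is the \emph{surface braid group} $G(S)$. These are the relations $B_s^4=1$ of \cite{QZ2}. One relation per vortex suffices, since the others follow by conjugation.

A \emph{closed arc} is a simple path between two distinct decorations that avoids the vortices and the other decorations. The half twists along closed arcs generate the \emph{braid twist group} $\BT(S)\le G(S)$.

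Let $H(S)\cong H_1(S)\oplus\ZZ_2^p$ be the first homology of the complement of the vortices, modulo twice the loops around them. Summing the strands of a braid defines the \emph{Abel--Jacobi map} $\AJ\colon G(S)\to H(S)$. We put
\[
K(S)=\ker\AJ\ \supseteq\ \BT(S).
\]

\subsection{Kernels in HNN extensions}\

\begin{lemma}\label{lem:ker}
Let $E=\langle A,u\mid uwu^{-1}=\theta(w),\ w\in C\rangle$ be an HNN extension. Let $h\colon E\to H$ be a homomorphism to an abelian group with $h(u)=0$ and $h(C)=H$. Write a subscript $0$ for intersection with $\ker h$. Then
\[
E_0=\langle A_0,u\mid uwu^{-1}=\theta(w),\ w\in C_0\rangle .
\]
Suppose that $R\subset E_0$ is centralised by a subgroup $Z$ with $h(Z)=H$. Then adding the relators $R$ to this presentation gives the kernel of $E/\langle\!\langle R\rangle\!\rangle\to H$.
\end{lemma}

\begin{proof}
Since $E=E_0C$, the group $E_0$ is transitive on the vertices and on the edges of the Bass--Serre tree. The stabilisers are $A_0$ and $C_0$, and $u\in E_0$, which gives the presentation. Since $E=E_0Z$, the normal closures of $R$ in $E$ and in $E_0$ coincide.
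\end{proof}

\section{Braid twist groups under gluing}\label{sec:glue}

In this section $\aleph\ge2$ is arbitrary, $\Sigma$ is a decorated surface with vortices, and $G,H,K$ are its groups.

A \emph{chain} is a simple path $\lambda$ from $\partial\Sigma$ to $\partial\Sigma$ that passes through all decorations and avoids the vortices. Number the decorations $z_1,\dots,z_\aleph$ along it, and let $\sigma_i$ be its segment from $z_i$ to $z_{i+1}$.

For $i\le j$, let $G_{[i,j]}$ consist of the braids that move only $z_i,\dots,z_j$ and avoid the parts of $\lambda$ up to $z_{i-1}$ and from $z_{j+1}$ on. These parts are empty when $i=1$ and $j=\aleph$, respectively. This subgroup is a copy of the braid group of $\Sigma$ with $j-i+1$ decorations, so $\AJ$ maps it onto $H$. Put $K_{[i,j]}=K\cap G_{[i,j]}$.

\subsection{Removing a decoration}\

\begin{lemma}\label{lem:leaf}
If $\aleph\ge3$, then $K_{[2,\aleph]}$ and $\sigma_1$ generate $K$. If moreover $\aleph\ge4$ or $H=0$, then
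\[
K=\langle K_{[2,\aleph]},\ \sigma_1\mid \Co(\sigma_1,K_{[3,\aleph]}),\ \Br(\sigma_1,\sigma_2)\rangle .
\]
\end{lemma}

\begin{proof}
The standard presentation of $G$ \cite{Bel,BG} has the following shape. The generators are the $\sigma_i$ and some loops traced by $z_\aleph$. The $\sigma_i$ satisfy Artin's relations, and the loops commute with $\sigma_1,\dots,\sigma_{\aleph-2}$. Every other relation, including the vortex relations, involves only the loops and $\sigma_{\aleph-1}$. Collecting the relations in which $\sigma_1$ occurs gives
\[
G=\langle G_{[2,\aleph]},\ \sigma_1\mid \Co(\sigma_1,G_{[3,\aleph]}),\ \Br(\sigma_1,\sigma_2)\rangle .
\]
Apply Lemma~\ref{lem:ker} with $u=\sigma_1$, $C=G_{[3,\aleph]}$ and the braid relator. Take $Z=G_{[4,\aleph]}$, or $Z=1$ if $H=0$. The assertion about generation does not need $Z$.
\end{proof}

\subsection{Adding a vortex or a band}\

Now let $\Sigma$ be obtained by cutting $S$ along an arc $c$, whose two sides we call $c^\pm$. We use two kinds of cut.
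\begin{itemize}
\item A \emph{vortex cut} joins $\partial S$ to a vortex $v$, which becomes a boundary point of $\Sigma$.
\item A \emph{band cut} is a non-separating arc with both ends on $\partial S$. We use it only when $S$ has no vortices.
\end{itemize}
Stratify the configuration space of $S$ by the number $j$ of points on $c$. The $j$-th stratum is connected, has codimension $j$, and is homotopy equivalent to the space of $\aleph-j$ points in $\Sigma$. By van Kampen's theorem, the strata $j\le1$ give an HNN extension of the braid group of $\Sigma$. The stratum $j=2$ adds one relator, the boundary of any disc that meets it once transversally. The remaining strata change nothing. Vortex relations are imposed afterwards.

\begin{proposition}\label{prop:vortex}
Let $c$ be a vortex cut, and suppose that $\aleph\ge3$ or $H=0$. Take a chain starting at $v$, and let $a$ carry $z_1$ along it and around $v$. Then
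\[
K(S)=\bigl(K*_{K_{[2,\aleph]}}K^a\bigr)\big/\Co(\sigma_1,\sigma_1^a),
\]
where $K^a$ is a second copy of $K$, mapped to $a^{-1}Ka$.
\end{proposition}

\begin{proof}
The braid $a$ is a stable letter, and it centralises $G_{[2,\aleph]}$. Two decorations circling $v$ at different radii sweep out a torus that meets the stratum $j=2$ once. This gives the relation $\Co(a,\sigma_1a\sigma_1)$, which is $\Co(\sigma_1,\sigma_1^a)$ once $a^2=1$. So
\[
G(S)=\langle G,a\mid \Co(a,G_{[2,\aleph]}),\ a^2=1,\ \Co(\sigma_1,\sigma_1^a)\rangle .
\]
Apply Lemma~\ref{lem:ker} to $G(S)\to H(S)/\langle\AJ(a)\rangle=H$, with $Z=G_{[3,\aleph]}$, or $Z=1$ if $H=0$. The kernel $K(S)\rtimes\langle a\rangle$ has the same presentation with $K$ in place of $G$. This presents the asserted group extended by the involution that exchanges its two factors.
\end{proof}

\begin{proposition}\label{prop:band}
Let $c$ be a band cut. Take a chain from $c^-$ to $c^+$ that closes up in $S$, and let $\tau$ be its segment from $z_\aleph$ through $c$ to $z_1$.
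\begin{enumerate}
\item If $\aleph=2$ and $H=0$, then $K(S)$ is free on $\sigma_1,\tau$.
\item If $\aleph\ge3$, then $K$ and $\tau$ generate $K(S)$.
\item If $\aleph\ge4$, or $\aleph=3$ and $H=0$, then $K(S)$ is the group
\[
\Gamma=\langle K,\tau\mid \Co(\tau,K_{[2,\aleph-1]}),\ \Br(\tau,\sigma_1),\ \Br(\tau,\sigma_{\aleph-1})\rangle .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho$ move every decoration one step along the closed chain. It is a stable letter for the isomorphism $\theta\colon G_{[1,\aleph-1]}\to G_{[2,\aleph]}$ given by sliding along $\lambda$, and $\rho\sigma_{\aleph-1}\rho^{-1}=\tau$. Pushing the last two decorations through $c$ while exchanging them sweeps out a square that meets the stratum $j=2$ once. Its boundary gives the relation $\rho^2\sigma_{\aleph-1}\rho^{-2}=\sigma_1$.

For $\aleph\ge3$ this relator is centralised by $G_{[3,\aleph]}$, because $\rho^{-2}G_{[3,\aleph]}\rho^2=G_{[1,\aleph-2]}$. So Lemma~\ref{lem:ker}, applied to $G(S)\to H(S)/\langle\AJ(\rho)\rangle=H$, gives in all three cases
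\begin{equation}\label{eq:band}
K(S)\rtimes\langle\rho\rangle=\langle K,\rho\mid \rho w\rho^{-1}=\theta(w)\ (w\in K_{[1,\aleph-1]}),\ \ \rho^2\sigma_{\aleph-1}\rho^{-2}=\sigma_1\rangle .
\end{equation}
Part (1) is read off from this.

Now use Lemma~\ref{lem:leaf} at each end of the chain. The subgroup $\langle K,\tau\rangle$ is generated by $K_{[1,\aleph-1]},\sigma_{\aleph-1},\tau$, and also by their $\rho$-conjugates $K_{[2,\aleph]},\tau,\sigma_1$. It is therefore normalised by $\rho$, which proves (2).

In case (3), the lemma gives a presentation of $\Gamma$ on each of these two generating sets:
\[
\begin{array}{c|c}
K_{[1,\aleph-1]},\ \sigma_{\aleph-1},\ \tau & K_{[2,\aleph]},\ \tau,\ \sigma_1\\ \hline
\Co(\sigma_{\aleph-1},K_{[1,\aleph-2]}),\ \ \Br(\sigma_{\aleph-1},\sigma_{\aleph-2}) & \Co(\tau,K_{[2,\aleph-1]}),\ \ \Br(\tau,\sigma_{\aleph-1})\\
\Co(\tau,K_{[2,\aleph-1]}),\ \ \Br(\tau,\sigma_1) & \Co(\sigma_1,K_{[3,\aleph]}),\ \ \Br(\sigma_1,\sigma_2)\\
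\Br(\sigma_{\aleph-1},\tau) & \Br(\tau,\sigma_1)
\end{array}
\]
The substitution $w\mapsto\theta(w)$, $\sigma_{\aleph-1}\mapsto\tau$, $\tau\mapsto\sigma_1$ turns the left column into the right one. It therefore defines an automorphism $\Theta$ of $\Gamma$. By \eqref{eq:band}, $\rho\mapsto\Theta$ defines a homomorphism $K(S)\rtimes\langle\rho\rangle\to\Gamma\rtimes_\Theta\ZZ$. The relations of $\Gamma$ hold for half twists, and the composite $\Gamma\to K(S)\to\Gamma\rtimes_\Theta\ZZ$ is the inclusion. So $\Gamma\to K(S)$ is injective, and it is onto by (2).
\end{proof}

\begin{corollary}\label{cor:gen}
Let $c$ be a cut of either kind, and suppose that $\aleph\ge3$ or $H=0$. Then $K(S)$ is generated by $K$ and any closed arc $\tau$ that crosses $c$ once.
\end{corollary}

\begin{proof}
For a band cut, extend $\tau$ to a closed chain. For a vortex cut, push $\tau$ across $v$ to obtain a closed arc in $\Sigma$. Take this arc as $\sigma_1$, and start the chain inside the digon that it bounds with $\tau$. Then $\tau=\sigma_1^a$, and $K^a$ is generated by $K_{[2,\aleph]}$ and $\tau$, by Lemma~\ref{lem:leaf} or trivially if $\aleph=2$.
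\end{proof}

\subsection{Finite presentations}\label{sec:pres}\

This subsection is not needed for Theorem A. Let $\sigma_1,\dots,\sigma_{\aleph-1}$ join consecutive decorations inside a disc $\Sigma_0\subset S$. Then $x$ and $y$ are disjoint closed arcs, from $z_1$ to $z_3$ and from $z_2$ to $z_4$.

The generators $\tau_1,\dots,\tau_k$ of \cite[\S2.3]{QZ2} are closed arcs from $z_1$ to $z_2$. Away from their endpoints they are disjoint from each other and from $x$, $y$ and the $\sigma_i$. Thickening them one at a time gives surfaces $\Sigma_0\subset\dots\subset\Sigma_k\cong S$. For $r<2g+b$ we attach a band. For $r\ge2g+b$ we also fill in the digon bounded by $\tau_{r-1}$ and $\tau_r$, which contains one vortex.

For $1\le s<r$, follow $x,\tau_s,y$, passing $z_1$ and $z_2$ on the side away from $\tau_r$. This gives a closed arc $\tau_{s,r}$ from $z_3$ to $z_4$ that is disjoint from $\tau_r$. Its twist is the conjugate of $\tau_s$ by $xy^{-e(s)}$, the sign recording the order in which $\tau_s$ and $\tau_r$ arrive at $z_2$. Thus the relation $\Co(\tau_r^{\,y^{e(s)}},\tau_s^{\,x})$ is $\Co(\tau_r,\tau_{s,r})$.

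\begin{proof}[Proof of Theorem B]
We present $K(\Sigma_r)$ by induction on $r$, starting from Artin's presentation. Let $K'\le K(\Sigma_{r-1})$ consist of the braids of $z_3,\dots,z_\aleph$ that avoid $\tau_r$. Apply Corollary~\ref{cor:gen} to $\Sigma_0\subset\dots\subset\Sigma_{r-1}$ with $\aleph-2$ decorations, as the hypothesis on $\aleph$ and $k$ allows. It shows that $K'$ is generated by $\sigma_3,\dots,\sigma_{\aleph-1}$ and the $\tau_{s,r}$ with $s<r$.

For a band, take a chain whose first segment is $x$ and whose last is $y$. By Proposition~\ref{prop:band}, $K(\Sigma_r)$ arises from $K(\Sigma_{r-1})$ by adjoining $\tau_r$ with the relations $\Co(\tau_r,K')$, $\Br(\tau_r,x)$ and $\Br(\tau_r,y)$.

For a vortex, take a chain starting at it whose first two segments are $\tau_{r-1}$ and $y$. Apply Lemma~\ref{lem:leaf} to the second factor in Proposition~\ref{prop:vortex}. The new relations are $\Co(\tau_r,K')$, $\Br(\tau_r,y)$ and $\Co(\tau_r,\tau_{r-1})$. The relation $\Br(\tau_r,x)$ also holds, so it may be added.

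Finally, all the generators are half twists, so $K(S)=\BT(S)$.
\end{proof}

\section{Cluster braid groups of marked surfaces}\label{sec:cluster}

From now on $S$ has $m$ marked points on its boundary, at least one on each component. An ideal triangulation, with vertices at the marked points and vortices, has
\[
\aleph=4g+2p+2b+m-4
\]
triangles. We put one decoration in each. Theorem B then covers every case with $\aleph\ge4$. For non-exceptional surfaces with $\aleph=2,3$, Propositions~\ref{prop:vortex} and~\ref{prop:band} give Artin groups of types $A$, $\widetilde A$ and $A_1\times A_1$.

A \emph{signed triangulation} is an ideal triangulation with a sign at each vortex. A self-folded triangle consists of a \emph{radius} ending at a vortex and a \emph{loop} around it. The \emph{pop} at this vortex changes its sign and exchanges the labels of the radius and the loop. \emph{Tagged triangulations} are signed triangulations up to pops. Each of their arcs can be flipped, a radius being popped first. Each has a quiver whose vertices are its arcs \cite{FST}. There is no arrow between a radius and its loop.

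The \emph{exchange groupoid} $\E(S)$ \cite[Def.~2.3]{KQ} has the tagged triangulations as objects. Each flip contributes two generators, the \emph{forward flips}, one in each direction. Given arcs $i,j$ with no arrow from $i$ to $j$, flip them alternately. Write $X$ for the forward flips in the direction that begins with $j$, and $Y$ for those in the opposite direction. The relation for this pair is
\begin{equation}\label{eq:SPH}
X^2=Y^2,\qquad X^2=Y^3,\qquad\text{or}\qquad X^2Y=YX^2,
\end{equation}
according as there are $0$, $1$ or $2$ arrows from $j$ to $i$.

The \emph{local twist} $t_\gamma$ is the forward flip at $\gamma$ followed by the forward flip back. Put $\bar t_\gamma=t_\gamma^{-1}$. The \emph{cluster braid group} $\CT(S)$ is generated by the local twists at a fixed triangulation. We quote two facts.
\begin{itemize}
\item[(C1)] $\CT(S)$ is the whole fundamental group of the connected groupoid $\E(S)$ \cite[Thm.~9.17]{FST}, \cite[Prop.~2.9]{KQ}. So we may choose the base triangulation freely.
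\item[(C2)] $\Co(\bar t_i,\bar t_j)$ holds if there is no arrow between $i$ and $j$, and $\Br(\bar t_i,\bar t_j)$ holds if there is exactly one \cite[Lem.~2.7]{KQ}.
\end{itemize}
Two more are immediate from the definitions.
\begin{itemize}
\item[(C3)] Cut $S$ along some arcs of a signed triangulation, and let $\Sigma$ be a component other than a monogon with a vortex. Its quivers are full subquivers and its flips are flips of $S$. So $t_\gamma\mapsto t_\gamma$ defines a homomorphism $\CT(\Sigma)\to\CT(S)$.
\item[(C4)] Changing the sign at a vortex $v$ is an automorphism of $\E(S)$. If $v$ lies in a self-folded triangle of the base triangulation, this induces an automorphism $\iota_v$ of $\CT(S)$. It exchanges the local twists of the radius and the loop, and fixes all other local twists.
\end{itemize}

\section{Exchange graphs and quadratic differentials}\label{sec:quad}

\subsection{Chambers and monodromy}\

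Write $\Q(S)=\FQuad^\times(S)$. A point of it is a meromorphic quadratic differential $\phi$ with simple zeros on a compact Riemann surface, framed by an isotopy class of identifications of its real blow-up with $S$. A boundary component with $m_i$ marked points corresponds to a pole of order $m_i+2$. A vortex $v$ corresponds to a pole of order one or two, together with a square root $r_v$ of the coefficient of $z^{-2}dz^2$.

We use the following from \cite[Props.~4.9 and~5.8, \S6, \S10]{BS}.
\begin{itemize}
\item[(Q1)] $\Q(S)$ is a complex manifold. The simple poles occur on the smooth divisors $r_v=0$.
\item[(Q2)] Off these divisors, the differentials without saddle trajectories form contractible open \emph{chambers}, one for each signed triangulation. Each triangle contains one zero.
\item[(Q3)] Off these divisors, the differentials with exactly one saddle trajectory form connected \emph{walls}. There are two walls for each flip and two for each pop, distinguished by the sign of the period that becomes real.
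\item[(Q4)] Every path between chambers is homotopic to one that meets only chambers and walls.
\end{itemize}
Let $W(S)$ be the graph dual to the chambers and walls. By (Q4), $\pi_1W(S)\to\pi_1\Q(S)$ is onto. As in \cite{KQ}, the two edges of a flip are its two forward flips, oriented by the clockwise rotation of periods.

Off the divisors, following the zeros assigns a braid to every loop. Near $r_v=0$ one zero lies at approximately a constant multiple of $r_v^2$. A meridian of this divisor therefore gives the square of a turn around $v$, and we obtain the \emph{monodromy}
\[
\nu\colon\pi_1\Q(S)\to G(S).
\]
The space $\FQuad(S_\triangle)$ is the $G(S)$-covering of $\Q(S)$ with this monodromy.

\subsection{Gluing differentials}\

\begin{lemma}\label{lem:glue}
Let $S'$ be obtained by cutting $S$ along some arcs of a signed triangulation, and let $\Q(S')$ be the product of the spaces of its components. There is a continuous map $\Q(S')\to\Q(S)$ that induces the natural map $W(S')\to W(S)$ and is compatible with monodromy.
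\end{lemma}

\begin{proof}
For every $\phi\in\Q(S')$, each boundary segment of $S'$ corresponds to a horizontal half-plane of $\phi$. For each side of a cut, choose an interior point of its half-plane, continuously in $\phi$. This is possible because the choices form a convex set. Delete the part above the horizontal line through this point. Glue the two lines belonging to each cut isometrically, matching the chosen points.

The new ends consist of half-strips and half-planes, so they are poles of the required orders. At a vortex lying on the cuts, the half-strips close up with positive total height. The residue there is not real, and the sign of the vortex selects $r_v$.

Nearby differentials are related by maps that are piecewise affine on the half-strips and half-planes, isometric on the glued lines, and $C^1$-close to the identity on the remaining compact part. These combine to quasiconformal maps of the glued surfaces, with dilatation close to $1$, under which the differentials are close. So the construction is continuous.

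We have glued along generic trajectories. Hence the zeros, the saddle trajectories and their periods are those of the pieces, which gives the remaining assertions.
\end{proof}

\subsection{The surjective map}\

For an arc $\gamma$ other than a radius, let $\gamma^*$ be the closed arc that crosses the triangulation once, at $\gamma$. For a radius $c$ with loop $\ell$, put $c^*=(\ell^*)^a$, where $a$ carries the decoration of the self-folded triangle around its vortex. This is again a closed arc, and it crosses $c$ once.

\begin{proposition}\label{prop:maps}
The graph $W(S)$ induces a surjection $\wp\colon\CT(S)\to\pi_1\Q(S)$. The composite $\mu=\nu\wp$ satisfies $\mu(\bar t_\gamma)=\gamma^*$ for every arc $\gamma$.
\end{proposition}

\begin{proof}
The groupoid $\E(S)$ is obtained from $W(S)$ by killing the following cycles and then contracting the pops:
\begin{itemize}
\item the cycle formed by the two edges of a pop;
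\item the squares formed by a pop together with another pop, or with a flip that preserves its self-folded triangle;
\item one lift of each relation \eqref{eq:SPH}.
\end{itemize}
We must contract these cycles in $\Q(S)$. For a relation \eqref{eq:SPH}, we may choose the signs so that neither arc is a radius, unless the two arcs form a self-folded triangle. In every case, cut along all arcs that are not involved. By Lemma~\ref{lem:glue} it suffices to contract the cycle for the cut surface. Squares that involve two different components are trivial in the product. Four surfaces remain.

\emph{Monogon with a vortex.} Here $\phi=(z+r^2)z^{-2}dz^2$, and $\Q=\CC$ is contractible. A pop joins $r=1$ to $r=-1$. It moves the zero $-r^2$ once around the vortex, so its monodromy is $a$.

\emph{Digon with a vortex.} Here $\phi=(z^2+2uz+r^2)z^{-2}dz^2$ with $u\ne\pm r$. The periods dual to the two arcs are constant multiples of $u+r$ and $u-r$, and they identify $\Q$ with $(\CC^*)^2$. A forward flip turns one of them clockwise across the real axis, and a pop moves neither across. The two sides of a square make the same two crossings in opposite orders, so they are homotopic.

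\emph{Pentagon, and annulus with two marked points} (compare \cite[\S4]{KQ}). Rotating $\phi$ and carrying the framing along is a flow on $\Q$. Run it from the chamber of $T$ until all periods have turned clockwise through $\pi$. The resulting morphism $\zeta_T$ of the fundamental groupoid does not depend on the starting point in the chamber. These morphisms commute with flips, because they come from a flow. A generic orbit crosses one wall for each saddle connection.

At a common zero of the two saddle connections dual to $T$, one angle is $\pi$ plus the difference of their phases, and the other angle exceeds $\pi$. If the difference is positive, their union is locally convex and there are no other saddle connections. Then $\zeta_T=X^2$, and commutation with $Y$ reads $X^2Y=YX^2$. If the difference is negative in the pentagon, they span a flat triangle, whose three sides give $\zeta_T=Y^3$. Hence $X^2=Y^3$.

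So $\wp$ is well defined, and it is onto by (Q4) and (C1). If $\gamma$ is not a radius, $t_\gamma$ comes from a quadrilateral. There $\phi=(z^2-u)dz^2$ with $u\in\CC^*$, and $t_\gamma$ takes $u$ once clockwise around $0$. Its monodromy is the inverse half twist along $\gamma^*$. The local twist of a radius is that of the loop conjugated by a pop, whose monodromy is $a$.
\end{proof}

In particular, $\mu$ takes values in $\BT(S)\subseteq K(S)$ and is compatible with the homomorphisms in (C3).

\section{The cluster braid group is the braid twist group}\label{sec:main}

\subsection{The induction}\

\begin{theorem}\label{thm:main}
If $S$ is not exceptional and $\aleph\ge2$, then $\mu\colon\CT(S)\to K(S)$ is an isomorphism.
\end{theorem}

\begin{proof}
For a polygon, including a triangle, take a fan triangulation. The dual arcs are Artin's generators, and by (C2) the $\bar t_\gamma$ satisfy Artin's relations. So $\mu$ has an inverse.

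Otherwise we use induction on the number of arcs. Every smaller surface used below has at least two marked points, so the induction hypothesis applies to it. We choose a triangulation containing a cut $c$, and write $\Sigma$ for the cut surface and $K=K(\Sigma)$. Induction and (C3) give a homomorphism
\[
f\colon K\cong\CT(\Sigma)\to\CT(S),\qquad f(\gamma^*)=\bar t_\gamma\quad(\gamma\ne c).
\]
If $\aleph=2$, then $\Sigma$ is a quadrilateral, so Corollary~\ref{cor:gen} applies in all cases and shows that $\mu$ is onto. It remains to extend $f$ to $K(S)$ with $c^*\mapsto\bar t_c$, since the extension is then a left inverse of $\mu$.

\emph{Case 1: $S$ has a vortex $v$.}
Let $c$ join a marked point to $v$, and choose a triangulation in which $c$ is a radius, with loop $\ell$. Let $\Sigma'$ be the complement of this self-folded triangle. Start a chain at $v$ with $\sigma_1=\ell^*$. Then $K_{[2,\aleph]}=K(\Sigma')$, which by induction is generated by the $\gamma^*$ with $\gamma\ne c,\ell$.

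By (C4), the homomorphisms $f$ and $\iota_vf$ agree on $K_{[2,\aleph]}$. They send $\sigma_1$ to $\bar t_\ell$ and $\bar t_c$, which commute by (C2). By Proposition~\ref{prop:vortex}, they define the required extension.

\emph{Case 2: $p=0$ and $m\ge2$.}
Take a band cut $c$ with distinct endpoints. If $\aleph=2$, Proposition~\ref{prop:band}(1) leaves nothing to check. If $\aleph=3$, then $S$ is an annulus and $\Sigma$ is a disc. So for $\aleph\ge3$ we must verify the relations of Proposition~\ref{prop:band}(3).

Along $\partial\Sigma$, the sides $c^+$ and $c^-$ are followed by distinct boundary segments of $S$. Cut off the two triangles spanned by these pairs, along arcs $\gamma_+$ and $\gamma_-$, and call the remainder $\Sigma'$. If $\aleph\ge4$, triangulate $\Sigma'$ so that $\gamma_+$ and $\gamma_-$ lie in different triangles. This is possible: if they share a triangle, flip its third side.

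There is now a chain with $\tau=c^*$, $\sigma_1=\gamma_-^*$ and $\sigma_{\aleph-1}=\gamma_+^*$. The group $K_{[2,\aleph-1]}=K(\Sigma')$ is generated, by induction, by the duals of the arcs inside $\Sigma'$. None of these arcs is joined to $c$ in the quiver, and each of $\gamma_\pm$ is joined to $c$ by one arrow. So (C2) gives all the relations.

\emph{Case 3: $p=0$ and $m=1$.}
Here $g\ge2$ and $\aleph\ge7$. Take any band cut $c$. One boundary component of $\Sigma$ is $c^+$, and the other consists of $c^-$ and the boundary segment of $S$. Cut off the triangle spanned by the latter two, along an arc $\gamma_-$. Next cut along an arc $\alpha$ joining the two boundary components. Then cut off a triangle $D$ with sides $c^+,\alpha,\beta$.

The remainder $\Sigma'$ has three boundary segments, $\alpha$, $\beta$ and $\gamma_-$. Triangulate it so that $\alpha$ and $\beta$ lie in different triangles. One of $\alpha^*,\beta^*$ is then disjoint from $\gamma_-^*$. Take a chain with this arc as $\sigma_{\aleph-1}$, with $\sigma_1=\gamma_-^*$ and with $\tau=c^*$. As in Case 2, $\bar t_c$ satisfies both braid relations and commutes with $f(K(\Sigma'))$.

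The group $K_{[2,\aleph-1]}$ is now that of $\Sigma'$ with a band attached through $D$. By Corollary~\ref{cor:gen}, it has one further generator $\eta$. We take $\eta$ to join the decorations beyond $\alpha$ and $\beta$, crossing $D$ and avoiding $c^*$. Its twist is a word in $\alpha^*$ and $\beta^*$. Cutting $S$ along all arcs except $c,\alpha,\beta$ leaves a hexagon that contains the disjoint arcs $\eta$ and $c^*$. The theorem holds for polygons, so $f(\eta)$ commutes with $\bar t_c$ by (C3).
\end{proof}

\subsection{Application to moduli spaces}\

\begin{proof}[Proof of Theorem A]
By Theorem~\ref{thm:main}, the composite
\[
\CT(S)\xrightarrow{\ \wp\ }\pi_1\Q(S)\xrightarrow{\ \nu\ }\BT(S)\subseteq K(S)
\]
is an isomorphism, and $\wp$ is onto by Proposition~\ref{prop:maps}. Hence $\wp$ and $\nu$ are isomorphisms and $\BT(S)=K(S)$. The covering with monodromy $\nu$ therefore has simply connected components, indexed by $G(S)/K(S)=H(S)$.
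\end{proof}

\appendix

\section{Proof of Proposition C}\label{app}

For the exceptional surface, a point of $\Q(S)$ is a differential on an elliptic curve with a triple pole at $0$. By Abel's theorem, its zeros can be any three distinct nonzero points with sum $0$. The framing identifies the curve, as a group, with $\mathbb T=\mathbb R^2/\ZZ^2$. So the zeros define a map from $\Q(S)$ to the space $F$ of such unordered triples in $\mathbb T$. Fixing the curve and the leading coefficient at the pole gives a section. As $\wp$ is onto, it suffices to find an essential loop in $F$ whose braid is trivial.

Start from a small equilateral triangle centred at $0$. Let $\sigma$ and $\sigma'$ exchange the ends of two of its sides, staying close to the side and symmetric about its midpoint. These are loops in $F$. The loop
\[
w=\sigma\sigma'\sigma\,(\sigma'\sigma\sigma')^{-1}
\]
is trivial as a braid in $\mathbb T\smallsetminus0$, by the braid relation.

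Since $w$ does not permute the zeros, it lifts to a loop in
\[
M=\{(z_1,z_2,z_3)\in(\mathbb T\smallsetminus0)^3: z_1+z_2+z_3=0\},
\]
where the $z_i$ may coincide. If $w$ were trivial in $F$, this lift would be trivial in $M$. The map $(z_1,z_2,z_3)\mapsto(z_1,-z_2)$ identifies $M$ with the space of ordered pairs of distinct points of $\mathbb T\smallsetminus0$. Our loop lies in the corresponding space for a small punctured disc. The fundamental group of the latter injects into $\pi_1M$, by the Fadell--Neuwirth fibrations.

On this smaller space, the ratio $-z_2/z_1$ takes values in $\CC\smallsetminus\{0,1\}$. Each exchange is homotopic there to the straight one, in which two zeros pass through each other. Along it the ratio crosses the real axis once. The crossing is at $-1$, $2$ or $1/2$, according as the pair is $\{1,2\}$, $\{1,3\}$ or $\{2,3\}$. The six exchanges in $w$ run twice through these three pairs in cyclic order. So consecutive crossings lie in different components of $\mathbb R\smallsetminus\{0,1\}$, and the ratio traces a reduced, hence essential, loop. Therefore $w$ is essential in $F$. \qed

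\end{document}
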